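\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\HF}{\mathcal{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator{\ord}{ord}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[The weak Lefschetz property in type two]{The weak Lefschetz property for monomial ideals of type two in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cook and Nagel determined which Artinian monomial algebras of type two in three variables have the weak Lefschetz property in characteristic zero. We classify these algebras over every field. In degenerate cases the answer is an equidistribution condition modulo the powers of the characteristic. In all other cases it is given by at most six explicit integers, each a quotient of hyperfactorials, possibly multiplied by one binomial sum. Outside two residue classes we obtain a criterion without sums. We also show that, in contrast to type one, no criterion by a bounded number of linear inequalities exists in general.
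\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a standard graded Artinian algebra over a field $K$ of characteristic $p\ge 0$. One says that $A$ has the \emph{weak Lefschetz property} if, for some linear form $\ell$, all the maps $\times\ell:[A]_i\to[A]_{i+1}$ are injective or surjective. Even for quotients of $R=K[x,y,z]$ by monomial ideals this property is hard to decide, and it depends on $p$ in a subtle way. It is natural to organize the problem by the \emph{type} of $A$, the dimension of its socle.

The monomial algebras of type one are the complete intersections. They have the weak Lefschetz property if $p=0$, by Stanley's theorem \cite{St}. In three variables their behavior for $p>0$ is governed by Han's theorem on syzygy gaps \cite{Han} (see \cite{BK}) and by the formulas of Li and Zanello \cite{LZ}. Recently Kyomuhangi, Marangone, Raicu, and Reed \cite{KMRR} settled type one in any number of variables, by a list of inequalities for each power of $p$.

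For type two in three variables, the level algebras have the weak Lefschetz property if $p=0$ by \cite[Theorem 6.2]{BMMNZ}. The main theorem of Cook and Nagel \cite[Theorem 7.2]{CN} removes the level assumption and gives a complete classification for $p=0$. The strong Lefschetz property of some of these algebras is studied in \cite{Ch,CJ}. For $p>0$, Cook and Nagel give sufficient conditions. Their general one requires $p\ge 3^e$, with $e$ quadratic in the degrees of the generators \cite[Proposition 7.8]{CN}, and they conjecture that a linear bound suffices \cite[Conjecture 7.10]{CN}.

Here we remove the restriction on the characteristic. For every monomial algebra $R/I$ of type two and every prime $p$, we give an explicit necessary and sufficient condition for the weak Lefschetz property (see Theorem~\ref{thm:main}). An optimal bound on the primes for which the answer differs from that in characteristic zero follows, and it implies the conjecture (see Corollary~\ref{cor:bound}).

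One would hope for a criterion by inequalities, as in type one. We obtain such a criterion unless a certain integer attached to $I$ is congruent to $0$ or $1$ modulo $p$ (see Theorem~\ref{thm:products} and Proposition~\ref{pro:digits}). In general the hope is unfounded: there are families in which the weak Lefschetz property fails exactly along a quadric over $\mathbb F_p$ (see Theorem~\ref{thm:quadric} and Corollary~\ref{cor:no-inequalities}).

The paper is organized as follows. Section~\ref{sec:wlp} reduces the problem to two degrees and solves it for a class of ideals of arbitrary type. In Section~\ref{sec:enum} we evaluate the determinants that are needed for the remaining ideals. The classification is proved in Section~\ref{sec:type2}, and Section~\ref{sec:sums} examines the role of the sums that occur in it.

\section{The weak Lefschetz property}\label{sec:wlp}

Throughout, $I\subset R$ is an Artinian monomial ideal, $h$ is the Hilbert function of $R/I$, and $\ell=x+y+z$. It suffices to test the weak Lefschetz property on $\ell$ (see \cite[Proposition 2.2]{MMN}). Indeed, maximal rank is an open condition that is unaffected by extending $K$, and a general linear form becomes $\ell$ after rescaling the variables. Thus the property depends only on $p$. If it holds for some $p>0$, then it holds for $p=0$, since the maps are given by integer matrices.

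Put $S=R/\ell R$, and let $J\subset S$ be the image of $I$. Setting $x=1$, $y=t$, $z=-(1+t)$ identifies $[S]_{n-1}$ with the space $K[t]_{<n}$ of polynomials of degree less than $n$. The \emph{critical degree} of $I$ is the least integer $d\ge2$ such that $h(d-1)\le h(d-2)$. The following is a variant of \cite[Proposition 2.3]{CN}.

\begin{lemma}\label{lem:two-degrees}
Suppose $R/I$ has the weak Lefschetz property in characteristic zero, and let $d$ be the critical degree. Then $R/I$ has the weak Lefschetz property over $K$ if and only if
\begin{equation}\label{eq:two-degrees}
\dim_K[S/J]_{d-2}=h(d-2)-h(d-3)\quad\text{and}\quad[S/J]_{d-1}=0.
\end{equation}
\end{lemma}

\begin{proof}
The conditions say that $\times\ell$ is injective on $[R/I]_{d-3}$ and maps onto $[R/I]_{d-1}$, so they are necessary. Assume they hold. Then $S/J$ vanishes in all degrees at least $d-1$. In characteristic zero, $\times\ell$ is injective in all degrees at most $d-3$. As the socle is spanned by monomials, $R/I$ has no socle in these degrees over any field. So a non-zero element of degree less than $d-3$ that is killed by $\ell$ would have a non-zero multiple of degree $d-3$, which is impossible.
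\end{proof}

Call a finite set $\Gamma\subset\ZZ$ \emph{$p$-equidistributed} if, for every power $q$ of $p$, the numbers of elements of $\Gamma$ in any two residue classes modulo $q$ differ by at most one.

\begin{proposition}\label{pro:split}
Let $I$ and $d$ be as in Lemma~\ref{lem:two-degrees}, and let $p>0$. Suppose there are a monomial ideal $I'\subset K[x,y]$ and an integer $c'\ge1$ such that, over every field, $I$ and $(I',z^{c'})$ have the same images in $[S]_{d-2}$ and in $[S]_{d-1}$. Put $\Sigma_n=\{i\mid x^{n-i}y^i\in I'\}$. Then $R/I$ has the weak Lefschetz property if and only if there is a $p$-equidistributed set $\Gamma$ with
\begin{equation}\label{eq:Gamma}
\Sigma_{d-2}\subset\Gamma\subset\Sigma_{d-1}\quad\text{and}\quad\#\Gamma=\min\{c',d\}.
\end{equation}
\end{proposition}

\begin{proof}
If $c'\ge d$, then the dimensions in \eqref{eq:two-degrees} do not depend on $K$. So the weak Lefschetz property holds, and $\Gamma=\Sigma_{d-1}=\{0,\dots,d-1\}$ works.

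Let $c'<d$. For $n=d-2,d-1$, the space $[S/J]_n$ is the quotient of $B=K[t]/(1+t)^{c'}$ by the span of the $t^i$ with $i\in\Sigma_n$. If $\Gamma=\{i_1<\dots<i_{c'}\}$, then the determinant of the $t^i$, $i\in\Gamma$, in the basis $(1+t)^j$ of $B$ is, up to sign,
\[
\det\binom{i_s}{j}_{1\le s\le c',\ 0\le j<c'}=\prod_{s<s'}\frac{i_{s'}-i_s}{s'-s}.
\]
So in characteristic zero any $c'$ powers of $t$ form a basis of $B$. Since $h(d-2)>h(d-3)$, this gives $h(d-2)-h(d-3)=c'-\#\Sigma_{d-2}$. Hence \eqref{eq:two-degrees} says that the powers indexed by $\Sigma_{d-2}$ are independent in $B$ and that those indexed by $\Sigma_{d-1}$ span $B$. Equivalently, some $\Gamma$ as in \eqref{eq:Gamma} indexes a basis.

It remains to recall a classical computation. The $p$-adic order of $\prod(i_{s'}-i_s)$ is $\sum_q\sum_\rho\binom{n_{q,\rho}}2$, where $q=p,p^2,\dots$ and $n_{q,\rho}$ counts the elements of $\Gamma$ in the class $\rho$ modulo $q$. For fixed $q$, the inner sum is minimal exactly if the $n_{q,\rho}$ differ by at most one. The set $\{1,\dots,c'\}$ attains all these minima. So the determinant is prime to $p$ if and only if $\Gamma$ is $p$-equidistributed.
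\end{proof}

\section{Explicit enumerations}\label{sec:enum}

\subsection{Frames}
A \emph{frame} is a tuple of integers $\lambda=(u,v,w;\beta,b,\gamma,c)$ with
\[
0\le u\le\beta\le v\le b\le w\quad\text{and}\quad u\le\gamma\le v\le c\le w.
\]
It determines five subspaces of $K[t]_{<w}$, each with the indicated basis:
\begin{gather*}
V_1=\langle t^j\mid 0\le j<u\rangle,\qquad
V_2=\langle t^j\mid\beta\le j<v\rangle,\qquad
V_3=\langle(1+t)^j\mid\gamma\le j<v\rangle,\\
V_4=\langle t^j\mid b\le j<w\rangle,\qquad
V_5=\langle(1+t)^j\mid c\le j<w\rangle.
\end{gather*}
Let $\Phi_\lambda:V_1\oplus\dots\oplus V_5\to K[t]_{<w}$ be the sum map. With respect to these bases and the monomial basis of the target, it is given by an integer matrix. The dimension of its source exceeds that of its target by the \emph{excess}
\[
\chi=\chi(\lambda)=u+2v+w-\beta-b-\gamma-c.
\]

Let $\HF(n)=\prod_{i=0}^{n-1}i!$ for $n\ge0$, and set $\HF(n)=0$ for $n<0$. Suppose that $\chi=0$, or that $\chi=1$ and $\beta,\gamma<v$. Writing $\sigma=v+w$, we define
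\begin{equation}\label{eq:M}
\begin{split}
M(\lambda)={}&\frac{\HF(u)\HF(v)\HF(v-\chi)\HF(w)\,\HF(v-\beta)\HF(v-\gamma)\HF(b-v+\chi)\HF(c-v+\chi)}
{\HF(w-u)\HF(w-v)\HF(v-u-\chi)\,\HF(\beta)\HF(b)\HF(b-\beta)\,\HF(\gamma)\HF(c)\HF(c-\gamma)}\\[.3em]
&\times\HF(\sigma-b-c)\,\HF(\sigma-b-\gamma-\chi)\,\HF(\sigma-\beta-c-\chi)\,\HF(\sigma-\beta-\gamma-\chi).
\end{split}
\end{equation}
Note that $M(\lambda)\ne0$ if and only if $\sigma\ge b+c$. For $\chi=1$ we also put
\begin{equation}\label{eq:Theta}
\Theta_z(\lambda)=\sum_{i=0}^{v-\gamma-1}\binom{c-v+i}{i}\binom{b-u-1-i}{b-v}\binom{\beta-u-1-i}{v-\gamma-1-i},
\end{equation}
where $\binom nk=n(n-1)\cdots(n-k+1)/k!$ for all $n\in\ZZ$. The sum $\Theta_y(\lambda)$ is obtained by exchanging $(\beta,b)$ and $(\gamma,c)$.

\subsection{Determinants}
We start from a well-known evaluation (see, e.g., \cite[Theorem 26]{Kr}).

\begin{lemma}\label{lem:binomial}
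Let $\alpha,m\ge0$, and let $j_0,i_1,\dots,i_m$ be integers with $j_0-\alpha\le i_s<j_0+m$. Then
\[
\det\binom{\alpha}{j-i_s}_{1\le s\le m,\ j_0\le j<j_0+m}
=\frac{\HF(\alpha+m)}{\HF(\alpha)}\cdot\frac{\prod_{s<s'}(i_{s'}-i_s)}{\prod_s(j_0+m-1-i_s)!\,(\alpha-j_0+i_s)!}.
\]
\end{lemma}

\begin{proof}
Multiply row $s$ by $(j_0+m-1-i_s)!\,(\alpha-j_0+i_s)!$. Each column then consists of the values at the $i_s$ of a polynomial of degree $m-1$. So the determinant becomes a constant times the Vandermonde product. The constant is found by taking $i_s=j_0+s-1$, for which the original matrix is unitriangular.
\end{proof}

\begin{proposition}\label{pro:det}
Let $\lambda$ be a frame.
\begin{enumerate}
\item[(i)] If $\chi=0$, then $|\det\Phi_\lambda|=M(\lambda)$.
\item[(ii)] Let $\chi=1$ and $\beta,\gamma<v$. Deleting the basis element $(1+t)^{v-1}$ of $V_3$ leaves a square matrix whose determinant is $\pm M(\lambda)\Theta_z(\lambda)$. Deleting instead the basis element $t^{v-1}$ of $V_2$ gives $\pm M(\lambda)\Theta_y(\lambda)$.
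\end{enumerate}
\end{proposition}

\begin{proof}
The substitution $t\mapsto-1-t$ exchanges the two claims of (ii), so we consider only the first. We work over $\QQ$.

First we reduce to $u=0$. The $u$-th derivative is an isomorphism $\QQ[t]_{<w}/V_1\to\QQ[t]_{<w-u}$. It sends $t^j$ to $\rho_jt^{j-u}$ and $(1+t)^j$ to $\rho_j(1+t)^{j-u}$, where $\rho_j=j!/(j-u)!$. Let $\lambda_0$ be obtained by subtracting $u$ from all seven entries of $\lambda$. Put $g(n)=\HF(n)/\HF(n-u)$, so that $\rho_i\cdots\rho_{j-1}=g(j)/g(i)$. Then the determinant for $\lambda$ is the determinant for $\lambda_0$ multiplied by
\[
\frac{g(v)}{g(\beta)}\cdot\frac{g(v-\chi)}{g(\gamma)}\cdot\frac{g(w)}{g(b)}\cdot\frac{g(w)}{g(c)}\cdot\frac{g(u)}{g(w)}.
\]
The same factor turns $M(\lambda_0)$ into $M(\lambda)$, and $\Theta_z(\lambda)=\Theta_z(\lambda_0)$.

So let $u=0$. Put $f=v-\gamma$, $Y=-t$, and $Z=1+t$, so that $Y+Z=1$. The elements $Y^jZ^{w-1-j}$, $0\le j<w$, form a basis of $\ZZ[t]_{<w}$. Those with $j\ge b$ form an integral basis of $V_4$, and those with $j<w-c$ form one of $V_5$. The remaining indices $w-c\le j<b$ number $m=b+c-w=(v-\beta)+f-\chi\ge0$.

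Similarly, the elements $E_i=Y^iZ^{v-1-i}$ give integral bases of $V_3$ and $V_2$ as $i$ runs through the two parts of the list
\[
L=(0,\dots,f-1;\ \beta,\dots,v-1).
\]
The $j$-th coordinate of $E_i=(Y+Z)^{w-v}E_i$ is $\binom{w-v}{j-i}$. Hence Lemma~\ref{lem:binomial} applies with $\alpha=w-v$ and $j_0=w-c$. Here $\alpha+m=\sigma-\beta-\gamma-\chi$, and the product of factorials, taken over all of $L$, is
\[
\prod_{i\in L}(b-1-i)!\,(c-v+i)!=\frac{\HF(b)\HF(b-\beta)\HF(c)\HF(c-\gamma)}{\HF(b-v)\HF(c-v)\HF(\sigma-b-\gamma-\chi)\HF(\sigma-\beta-c-\chi)}.
\]
Put $n=\beta-f=\sigma-b-c-\chi$. The Vandermonde product of $L$ is
\[
\frac{\HF(v-\beta)\HF(v-\gamma)\HF(v)\HF(n)}{\HF(\beta)\HF(\gamma)}.
\]
This remains true for $n<0$, when $L$ has a repeated entry. Part (i) follows.

In (ii), the truncated space $V_3$ has the integral basis $Y^iZ^{v-2-i}=E_i+E_{i+1}$, $0\le i<f-1$. By multilinearity, the determinant is the sum over $0\le i<f$ of the determinants obtained by omitting the entry $i$ from the first part of $L$. If $n\ge0$, this omission multiplies the right-hand side of Lemma~\ref{lem:binomial}, with both products taken over all of $L$, by
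\[
\frac{(b-1-i)!\,(c-v+i)!\,(\beta-1-i)!}{i!\,(f-1-i)!\,(v-1-i)!}
=(b-v)!\,(c-v)!\,n!\binom{c-v+i}{i}\binom{b-1-i}{b-v}\binom{\beta-1-i}{f-1-i}.
\]
Summing over $i$ gives $M(\lambda)\Theta_z(\lambda)$.

If $n=-1$, then only the term $i=f-1=\beta$ survives, both in the determinant and in \eqref{eq:Theta}. Its Vandermonde product is $\HF(v)$. The claim follows from $\HF(v-\beta)\HF(v-\gamma)=\beta!\,\gamma!\,\HF(\beta)\HF(\gamma)$ and
\[
(b-1-\beta)!\,(c-v+\beta)!=\beta!\,\gamma!\,(b-v)!\,(c-v)!\binom{c-v+\beta}{\beta}\binom{b-1-\beta}{b-v}.
\]
If $n\le-2$, then all terms vanish, and so does $M(\lambda)$.
\end{proof}

\begin{remark}
In the language of \cite{CN}, these determinants count the lozenge tilings of a hexagon with two triangular dents. In (i) the dents are aligned, and the product formula is due to Lai \cite[Theorem 3.1]{Lai}. A closely related formula for skew tableaux was found by Kim and Oh \cite{KO}. The dependence on $u$ is an instance of a theorem of Condon \cite{Co}. In (ii) the dents are offset by one unit. We included a proof because it handles both cases, as well as the degenerate values of the parameters.
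\end{remark}

\subsection{Prime divisors}
Let $\lambda$ be a frame with $\chi=0$ and $\sigma\ge b+c$. Let $\mathcal N$ and $\mathcal D$ be the lists of the twelve arguments of $\HF$ in the numerator and the nine arguments in the denominator of \eqref{eq:M}. Write $\langle n\rangle_q=\rho(q-\rho)$, where $\rho$ is the remainder of $n$ modulo $q$. The next proof follows Landau's method for quotients of factorials \cite{La}.

\begin{proposition}\label{pro:digits}
A prime $p$ does not divide $M(\lambda)$ if and only if
\[
\sum_{n\in\mathcal N}\langle n\rangle_q\le\sum_{n\in\mathcal D}\langle n\rangle_q\qquad\text{for all }q=p,p^2,\dots.
\]
\end{proposition}

\begin{proof}
By Legendre's formula,
\[
\ord_p\HF(n)=\sum_q\sum_{i<n}\Big\lfloor\frac iq\Big\rfloor=\sum_q\frac{n^2-qn+\langle n\rangle_q}{2q}.
\]
Expanding and using $\chi=0$ shows that $\mathcal N$ and $\mathcal D$ have the same sum and the same sum of squares. Regard their entries as linear forms in $\lambda$, and put
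\[
\psi(\lambda)=\sum_{n\in\mathcal N}\{n\}(1-\{n\})-\sum_{n\in\mathcal D}\{n\}(1-\{n\}),
\]
where $\{n\}$ is the fractional part. Then $\ord_pM(\lambda)=\sum_q\frac q2\psi(\lambda/q)$, and the terms with $q$ larger than all entries vanish. So it suffices to prove that $\psi(\lambda/q)\ge0$.

Let $p'$ be a large prime and $k=\lfloor p'/q\rfloor$. By Proposition~\ref{pro:det}, $M(k\lambda)$ is a positive integer. All its arguments are less than $p'^2$, so $\frac{p'}2\psi(k\lambda/p')=\ord_{p'}M(k\lambda)\ge0$. Now let $p'\to\infty$ and use the continuity of $\psi$.
\end{proof}

\section{Type $2$ monomial ideals}\label{sec:type2}

We first recall the results of Cook and Nagel \cite[Lemma 7.1 and Theorem 7.2]{CN}. If $R/I$ has type two, then, up to permuting the variables,
\[
I=(x^a,y^b,z^c,x^\alpha y^\beta)\quad\text{or}\quad I=(x^a,y^b,z^c,x^\alpha y^\beta,x^\alpha z^\gamma),
\]
where $0<\alpha<a$, $0<\beta<b$, and $0<\gamma<c$. In characteristic zero, the weak Lefschetz property fails if and only if $I$ has five generators and some integer $e$ satisfies
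\begin{equation}\label{eq:CN}
\begin{split}
\max\Big\{a,\alpha+\beta,\alpha+\gamma,\frac{a+\alpha+\beta+\gamma}2\Big\}&<e\\
&<\min\Big\{a+\beta+\gamma,\frac{\alpha+b+c}2,b+c,\alpha+b,\alpha+c\Big\}.
\end{split}
\end{equation}

\begin{definition}\label{def:degenerate}
Let $d$ be the critical degree of $I$. We call $I$ \emph{non-degenerate} if it has five generators and
\begin{equation}\label{eq:nondeg}
\max\{\alpha+\beta,\alpha+\gamma\}<d\le\min\{a+\beta,a+\gamma,\alpha+b,\alpha+c,\alpha+\beta+\gamma\}.
\end{equation}
In this case the \emph{frame of $I$} is
\[
\lambda=\big(\max\{d-a,0\},\ d-\alpha,\ d;\ \beta,\ \min\{b,d\},\ \gamma,\ \min\{c,d\}\big).
\]
Otherwise $I$ is \emph{degenerate}. Then, possibly after exchanging $y$ and $z$, at least one line of the following table applies, and we use any such line to define $I'$ and $c'$.
\[
\begin{array}{l|c|c}
\text{condition}&I'&c'\\ \hline
I\text{ has four generators, or }\alpha+\gamma\ge d&(x^a,y^b,x^\alpha y^\beta)&c\\
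I\text{ has five generators and }\alpha+c<d&(x^a,y^b,x^\alpha y^\beta)&\gamma\\
I\text{ has five generators and }\min\{a+\beta,a+\gamma,\alpha+\beta+\gamma\}<d&(x^\alpha,y^b)&c
\end{array}
\]
\end{definition}

We can now state the classification. In part (ii) we list only the first three entries of a frame, as the other four are those of $\lambda$.

\begin{theorem}\label{thm:main}
Let $R/I$ be an Artinian monomial algebra of type two over a field of characteristic $p>0$, and let $d$ be its critical degree. If $I$ has five generators and some integer satisfies \eqref{eq:CN}, then $R/I$ fails the weak Lefschetz property. Otherwise the following holds.
\begin{enumerate}
\item[(i)] If $I$ is degenerate, then $R/I$ has the weak Lefschetz property if and only if there is a $p$-equidistributed set $\Gamma$ of cardinality $\min\{c',d\}$ such that
\[
\{i\mid x^{d-2-i}y^i\in I'\}\subset\Gamma\subset\{i\mid x^{d-1-i}y^i\in I'\}.
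\]
\item[(ii)] If $I$ is non-degenerate with frame $\lambda=(u,v,w)$, then $0\le\chi(\lambda)\le3$. The algebra $R/I$ has the weak Lefschetz property if and only if at least one of the integers
\[
M(\mu),\qquad M(\mu')\Theta_y(\mu'),\qquad M(\mu')\Theta_z(\mu')
\]
is not divisible by $p$. Here $\mu$ and $\mu'$ run through those tuples in the following table that are frames.
\[
\begin{array}{c|l|l}
\chi(\lambda)&\mu&\mu'\\ \hline
0&(u,v,w)&\text{none}\\
1&(u-1,v,w),\ (u,v,w-1)&(u,v,w)\\
2&(u-1,v,w-1),\ (u,v-1,w)&(u-1,v,w),\ (u,v,w-1)\\
3&(u-1,v-1,w),\ (u,v-1,w-1)&(u-1,v,w-1)
\end{array}
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Failure in characteristic zero implies failure in characteristic $p$. So we may assume that $R/I$ has the weak Lefschetz property in characteristic zero.

Over any field, $x,y,z$ are pairwise non-proportional in $S$. Moreover, two coprime forms of degrees $m$ and $n$ in $S$ generate all forms of degree at least $m+n-1$. For instance, if $\alpha+c<d$, then $(z^c,x^\alpha z^\gamma)=z^\gamma(z^{c-\gamma},x^\alpha)$ agrees with $(z^\gamma)$ in all degrees at least $d-2$ of $S$. In the same way, if $\min\{a+\beta,a+\gamma,\alpha+\beta+\gamma\}<d$, then $J$ contains all multiples of $x^\alpha$ of degree at least $d-2$. Generators of degree at least $d$ play no role. Hence each line of the table in Definition~\ref{def:degenerate} satisfies the hypothesis of Proposition~\ref{pro:split}, and (i) follows.
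\smallskip

Now let $I$ be non-degenerate. Since $[S/J]_{b+c-1}=0$, we have $d\le b+c$. Together with \eqref{eq:nondeg}, this shows that no monomial of degree less than $d$ is divisible by two generators of $I$. Therefore
\begin{equation}\label{eq:delta}
h(j-1)-h(j-2)=j-\sum_g\max\{j-\deg g,0\}\qquad(0\le j\le d),
\end{equation}
where $g$ runs over the five generators.

From now on $b$ and $c$ denote the entries of $\lambda$. The spaces $V_1,\dots,V_5$ consist of the multiples of $x^a,x^\alpha y^\beta,x^\alpha z^\gamma,y^b,z^c$ in $[S]_{d-1}$, where a generator of degree at least $d$ contributes the zero space. So $\Phi_\lambda$ has image $[J]_{d-1}$. In the same way $[J]_{d-2}$ is the image of $\Phi_{\lambda^-}$, where
\begin{equation}\label{eq:minus}
\lambda^-=\big(\max\{u-1,0\},\ v-1,\ w-1;\ \beta,\ \min\{b,w-1\},\ \gamma,\ \min\{c,w-1\}\big).
\end{equation}
The source of $\Phi_{\lambda^-}$ arises from that of $\Phi_\lambda$ by deleting the basis element of top degree from each non-zero $V_i$.

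By \eqref{eq:delta}, we have $\chi(\lambda)=h(d-2)-h(d-1)\ge0$ and $\chi(\lambda^-)=h(d-3)-h(d-2)<0$. So $\chi(\lambda)$ is at most the number of non-zero $V_i$ minus two, and in particular at most three. Lemma~\ref{lem:two-degrees} now reads
\begin{equation}\label{eq:criterion}
R/I\text{ has the weak Lefschetz property}\iff
\begin{array}{l}\Phi_\lambda\text{ is surjective and}\\ \Phi_{\lambda^-}\text{ is injective.}\end{array}
\end{equation}

Note that $u,v<w$. As $\Phi_\lambda$ is surjective in characteristic zero, one of $V_4,V_5$ is not zero. By symmetry we may assume $V_4\ne0$. Let $\mathcal T$ be the set of $i\in\{1,2,3,5\}$ with $V_i\ne0$. For $i\in\mathcal T$, let $\tau_i$ be the coordinate of the top basis element of $V_i$. For $T\subset\mathcal T$ with $\#T=\chi(\lambda)$, let $\Phi_T$ be the restriction of $\Phi_\lambda$ to $\bigcap_{i\in T}\ker\tau_i$. It is given by a square matrix. We claim that the right-hand side of \eqref{eq:criterion} holds if and only if some $\Phi_T$ is bijective.

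Put $W=\ker\Phi_\lambda$. Comparing coefficients of $t^{w-1}$ shows that, on $W$, the top coordinate of $V_4$ equals $-\tau_5$, or is zero if $V_5=0$. Hence
\[
\ker\Phi_{\lambda^-}=W\cap\bigcap_{i\in\mathcal T}\ker\tau_i .
\]
If $\Phi_T$ is bijective, then $\Phi_\lambda$ is surjective and this intersection is zero. Conversely, suppose $\Phi_\lambda$ is surjective and $\Phi_{\lambda^-}$ is injective. Then $\dim W=\chi(\lambda)$, and the $\tau_i$ span the dual of $W$. Choose $T$ so that the $\tau_i$ with $i\in T$ form a basis of this dual. Then $\Phi_T$ is injective, hence bijective. This proves the claim.

It remains to compute $\det\Phi_T$. If $1\in T$, then $u$ is lowered by one. If $5\in T$, then $t^{w-1}\in V_4$ is the only remaining basis element of degree $w-1$. Expanding the determinant along the corresponding row lowers $w$ by one. If both $2$ and $3$ are in $T$, then $v$ is lowered by one. So if $T$ contains both or neither of $2$ and $3$, then $|\det\Phi_T|=M(\mu)$ for a frame $\mu$ in the table, by Proposition~\ref{pro:det}(i). If $T$ contains exactly one of them, then Proposition~\ref{pro:det}(ii) gives $M(\mu')\Theta_y(\mu')$ or $M(\mu')\Theta_z(\mu')$. Every frame in the table arises in this way.
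\end{proof}

In (i) the two bounding sets differ by at most three elements, so at most three sets $\Gamma$ have to be tested. In (ii) there are at most six integers. The proof, applied over $\QQ$, shows that they are not all zero.

\begin{example}
Let $I=(x^8,y^8,z^8,x^3y^5,x^3z^6)$, the ideal of \cite[Example 7.7]{CN}. No integer satisfies \eqref{eq:CN}, and $d=11$. The frame is $(3,8,11;5,8,6,8)$, of excess three. The four integers of Theorem~\ref{thm:main} are
\[
M(2,7,11)=64800,\qquad M(3,7,10)=10080,\qquad 840\cdot6,\qquad 840\cdot3.
\]
Their greatest common divisor is $360$. Hence the weak Lefschetz property fails exactly in characteristics $2$, $3$, and $5$.
\end{example}

\begin{corollary}\label{cor:bound}
Let $R/I$ be of type two with critical degree $d$, and suppose it has the weak Lefschetz property in characteristic zero. Then it has this property in every characteristic $p\ge d$. In particular, it has it if $p>\frac12(a+b+c)$.
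\end{corollary}

\begin{proof}
By \cite{St}, in characteristic zero $\times\ell$ maps onto $[R/(x^a,y^b,z^c)]_{j-1}$ once $2j\ge a+b+c$. So $d\le\lceil\frac12(a+b+c)\rceil$, and it suffices to prove the first claim.

If $I$ is degenerate, then a set $\Gamma$ as in \eqref{eq:Gamma} exists by the proof of Proposition~\ref{pro:split}. It lies in $\{0,\dots,d-1\}$, so it is $p$-equidistributed.

Let $I$ be non-degenerate, and let $b,c$ denote the entries of its frame $\lambda$. We have $v+w-\beta-\gamma\le d$ by \eqref{eq:nondeg}. So for each frame in the table all arguments of $\HF$ in \eqref{eq:M} are at most $d$, and every non-zero value of $M$ is a $p$-adic unit.

Suppose $v+w>b+c$. Then $b,c<w$. According as $\chi(\lambda)=0,1,2,3$, take
\[
\mu=(u,v,w),\quad(u,v,w-1),\quad(u,v-1,w),\quad(u-1,v-1,w).
\]
In the last case $u>0$, because all five $V_i$ are non-zero. So $\mu$ is a frame with $M(\mu)\ne0$.

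Suppose $v+w\le b+c$. One of the integers in Theorem~\ref{thm:main}(ii) is non-zero, and its frame must satisfy $\sigma=b+c$. If this integer involves a sum, then only the last term of the sum survives. That term is a product of two binomial coefficients whose upper entries are less than $d$, so it is prime to $p$.
\end{proof}

The bound $p\ge d$ cannot be improved. For a prime $p\ge5$, let $I=(x^p,y^p,z^p,xy^3,xz^{p-1})$. No integer satisfies \eqref{eq:CN}, we have $d=p+1$, and the frame has excess zero. In characteristic $p$, the relation $1+t^p=(1+t)^p$ shows that $\Phi_\lambda$ is singular.

\section{Products and sums}\label{sec:sums}

The sums $\Theta_y$ and $\Theta_z$ can be avoided unless $d-\alpha\equiv0$ or $1$ modulo $p$. To see this we differentiate syzygies, an idea that Monsky \cite{Mo} used for syzygy gaps.

For two frames, write $\mu\preceq\nu$ if they have the same entry $v$, the entries $u,w$ of $\mu$ are at most those of $\nu$, and the entries $\beta,b,\gamma,c$ of $\mu$ are at least those of $\nu$. Then $V_i(\mu)\subset V_i(\nu)$ for all $i$. So injectivity passes from $\Phi_\nu$ to $\Phi_\mu$. Surjectivity passes from $\Phi_\mu$ to $\Phi_\nu$, because the additional powers of $t$ lie in $V_4(\nu)$. The excess grows by one for each unit change of an entry.

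\begin{theorem}\label{thm:products}
Let $I$ be non-degenerate, and suppose $R/I$ has the weak Lefschetz property in characteristic zero. Let $\lambda$ be its frame, and let $\lambda^-$ be as in \eqref{eq:minus}. Assume that the prime $p$ does not divide $(d-\alpha)(d-\alpha-1)$. Then $R/I$ has the weak Lefschetz property in characteristic $p$ if and only if there are frames $\mu\preceq\lambda$ and $\nu\succeq\lambda^-$ of excess zero such that $p$ divides neither $M(\mu)$ nor $M(\nu)$.
\end{theorem}

\begin{proof}
The condition is sufficient by \eqref{eq:criterion} and Proposition~\ref{pro:det}. Conversely, suppose $\Phi_\lambda$ is surjective and $\Phi_{\lambda^-}$ is injective. Write $v=d-\alpha$.

Choose $\mu\preceq\lambda$ minimal such that $\Phi_\mu$ is surjective, and let $F=(F_1,\dots,F_5)\in\ker\Phi_\mu$. A basis element that occurs in $F$ can be deleted without losing surjectivity. By minimality, the bottom basis elements of $V_2(\mu),\dots,V_5(\mu)$ and the top basis element of $V_1(\mu)$ do not occur in $F$. If the top basis element of one of $V_4(\mu),V_5(\mu)$ occurs, then so does that of the other, and the entry $w$ of $\mu$ could be lowered. So these do not occur either.

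It follows that the derivative $(F_1',\dots,F_5')$ lies in the source of $\Phi_{\lambda^-}$. It is in the kernel, so it is zero. As $p\nmid v-1$, the polynomials $F_2$ and $F_3$ then have degree less than $v-1$. Hence $F$ itself lies in $\ker\Phi_{\lambda^-}=0$. Thus $\Phi_\mu$ is bijective.
\smallskip

Next choose $\nu=(\bar u,v-1,\bar w;\bar\beta,\bar b,\bar\gamma,\bar c)\succeq\lambda^-$ maximal such that $\Phi_\nu$ is injective. It exists because injectivity forces $\chi(\nu)\le0$. Let $U$ be the image of $\Phi_\nu$. We have to show that $\dim U=\bar w$.

If $\bar\beta>0$, then $t^{\bar\beta-1}\in U$. This follows from maximality if $\bar\beta>\bar u$, and otherwise $t^{\bar\beta-1}\in V_1(\nu)$. If $\bar b>0$, then also $t^{\bar b-1}\in U$. This follows from maximality if $\bar b>v-1$, and otherwise $t^{\bar b-1}$ lies in $V_2(\nu)$ or equals $t^{\bar\beta-1}$. The same holds for $(1+t)^{\bar\gamma-1}$ and $(1+t)^{\bar c-1}$.

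Therefore $U$ contains the derivatives of all elements of $V_1(\lambda),\dots,V_5(\lambda)$ and of the $t^j$ with $d\le j\le\bar w$. These elements span $K[t]_{<\bar w+1}$, because $\Phi_\lambda$ is surjective. Since $v\le\bar w$ and $p\nmid v$, we conclude that $t^{v-1}$ and $(1+t)^{v-1}$ are in $U$. Thus $U$ contains $t^j$ for $\bar\beta\le j<v$ and $(1+t)^j$ for $\bar\gamma\le j<v$. This gives $t^{\bar u}\in U$ if $\bar u=\min\{\bar\beta,\bar\gamma\}$, and otherwise $t^{\bar u}\in U$ by maximality.

So $U$ contains $V_1(\lambda),V_2(\lambda),V_3(\lambda)$, and hence
\[
U+\langle t^{\bar w},(1+t)^{\bar w}\rangle=K[t]_{<\bar w+1}.
\]
The left-hand side is the image of the map for the frame obtained from $\nu$ by raising $\bar w$. By maximality that map is not injective. So $\bar w+1\le\dim U+1$, as desired.
\end{proof}

Together with Proposition~\ref{pro:digits}, this is a criterion in terms of remainders modulo the powers of $p$. The following family shows what happens in an excluded residue class.

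\begin{theorem}\label{thm:quadric}
Let $p$ be a prime, and let $m,n,r,s$ be positive integers with $m+n+r+s<p$. Let $I=(x^a,y^b,z^c,x^\alpha y^\beta,x^\alpha z^\gamma)$, where
\begin{align*}
a&=2p+m+n+r+s-1,&b&=2p+m+1,&c&=2p+n+1,\\
\alpha&=p+m+n-1,&\beta&=2p-r,&\gamma&=2p-s.
\end{align*}
Then $R/I$ has the weak Lefschetz property in characteristic $p$ if and only if
\[
nr\not\equiv ms\pmod p.
\]
\end{theorem}

\begin{proof}
Put $k=m+n$ and $l=r+s$. Since $a+\beta+\gamma\ge b+c$, no integer satisfies \eqref{eq:CN}. The integer $w=3p+k$ satisfies \eqref{eq:nondeg} in place of $d$, and $w\le b+c$. So \eqref{eq:delta} is valid for $0\le j\le w$. Its right-hand side is concave in $j$, with the values $0,3,-1$ at $j=0,w-1,w$. Hence $d=w$, the ideal $I$ is non-degenerate, and its frame $\lambda$ has
\[
(u,v,w)=(p+1-l,\ 2p+1,\ 3p+k),\qquad\chi(\lambda)=1.
\]

In characteristic $p$ we have the relation
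\[
1-3t^{2p}-3(1+t)^{2p}-2t^{3p}+2(1+t)^{3p}=0.
\]
It gives a non-zero element of $\ker\Phi_\mu$ both for $\mu=(u-1,v,w)$ and for $\mu=(u,v,w-1)$. So $p$ divides both numbers $M(\mu)$.

Next we show that $M(\lambda)$ is a $p$-adic unit. All arguments in \eqref{eq:M} are less than $4p<p^2$, and in this range $\ord_p\HF(N)=\sum_{j\ge1}\max\{N-jp,0\}$. The arguments that exceed $p$ are
\[
2p+1,\quad2p,\quad3p+k,\quad p+n+s-1,\quad p+m+r-1,\quad p+k+l
\]
in the numerator, and
\[
2p+k+l-1,\quad p+k-1,\quad p+l-1,\quad2p-r,\quad2p-s,\quad2p+m+1,\quad2p+n+1
\]
in the denominator. Each list contributes $5p+5k+2l$ to the order, so $\ord_pM(\lambda)=0$.

Finally,
\[
\Theta_z(\lambda)=\sum_{i=0}^s\binom{n+i}{n}\binom{p+m+l-1-i}{m}\binom{p+s-2-i}{s-i}.
\]
Modulo $p$, the last factor is $1$ for $i=s$, it is $-1$ for $i=s-1$, and it vanishes otherwise. Thus
\begin{align*}
\Theta_z(\lambda)&\equiv\binom{n+s}{n}\binom{m+r-1}{m}-\binom{n+s-1}{n}\binom{m+r}{m}\\
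&=\binom{n+s}{n}\binom{m+r}{m}\frac{nr-ms}{(m+r)(n+s)}\pmod p.
\end{align*}
By symmetry, $\Theta_y(\lambda)$ is also congruent to a unit times $nr-ms$. We conclude by Theorem~\ref{thm:main}.
\end{proof}

For complete intersections in three variables with exponents less than $3p$, the criterion of \cite[Theorem 1.2]{KMRR} amounts to a bounded number of linear inequalities and parity conditions. There is no such description in type two, even if the inequalities may depend arbitrarily on $p$.

\begin{corollary}\label{cor:no-inequalities}
Let $\mathcal B_p\subset\ZZ^6$ be the set of exponent vectors $(a,b,c,\alpha,\beta,\gamma)$, with entries less than $3p$, of the five-generated ideals of type two that fail the weak Lefschetz property in characteristic $p$. Fix an integer $N\ge1$. If $p$ is sufficiently large, then $\mathcal B_p$ is not a union of $N$ sets each of which is the intersection of a convex set with a coset of a sublattice of index at most $N$.
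\end{corollary}

\begin{proof}
In Theorem~\ref{thm:quadric} take $s=1$ and $n=r$. The exponent vector is then an integral affine function of $(r,m)$, and it lies in $\mathcal B_p$ if and only if $m\equiv r^2\pmod p$. For large $p$, the $N+1$ points $(r,r^2)$ with $r=2jN!$, $1\le j\le N+1$, satisfy the hypothesis of that theorem and give elements of $\mathcal B_p$.

If $\mathcal B_p$ were a union as described, then two of these elements, with parameters $r\ne r'$, would lie in the same set. So would their midpoint, since it is congruent to both modulo $N!$. But at the midpoint $(\bar r,\bar m)$ we have $\bar m-\bar r^2=(r-r')^2/4\not\equiv0\pmod p$, a contradiction.
\end{proof}

\end{document}
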